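\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools,dsfont,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{titlesec}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sol}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\nl}{\mathfrak{n}}
\newcommand{\indc}{\mathds{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

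\newcommand{\addperiod}[1]{#1.}
\titleformat{\section}{\centering\normalfont\Large}{\thesection.}{0.5em}{}
\titleformat*{\subsection}{\bfseries}
\titleformat{\subsubsection}[runin]{\normalfont\itshape}{\thesubsubsection.}{0.5em}{\addperiod}

\title{Universal total anomalous dissipation\\ at a stretched exponential rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For each $\alpha\in(0,1)$, we build a divergence-free field $V\in L^\infty_tC^\alpha_x\cap C_t^{\frac{\alpha}{1-\alpha}}L^\infty_x$ on $\T^2$ for which every mean-zero solution of
\[\partial_t\theta^\kappa-\kappa\Delta\theta^\kappa+V\cdot\nabla\theta^\kappa=0\]
obeys $\|\theta^\kappa(1,\cdot)\|_{L^\infty}\leq C_\gamma\exp(-\kappa^{-\gamma})\|\theta_0\|_{TV}$ for all $\kappa>0$ and all $0<\gamma<\frac{1-\alpha}{1+\alpha}$. The earlier rates, due to Hess-Childs and Rowan, are algebraic in $\kappa$. We also prove that no field in $L^2_tL^\infty_x$ allows $\gamma>1$. This threshold is sharp: every $\gamma<1$ is reached by a single continuous field and, for each $\alpha$, by a single field in $L^1_tC^\alpha_x\cap L^2_tL^\infty_x$.
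\end{abstract}

\section{Introduction}

We study the limit $\kappa\to0$ in the drift-diffusion equation
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\theta^\kappa-\kappa\Delta\theta^\kappa+V\cdot\nabla\theta^\kappa=0&\text{in }(0,1)\times\T^2,\\
\theta^\kappa(0,\cdot)=\theta_0&\text{on }\T^2.
\end{cases}
\end{equation}
The field $V$ is divergence-free and independent of $\kappa$, and $\theta_0\in TV(\T^2)$ is a finite signed measure. As in~\cite{HCRa}, we take $\T^2=\R^2/(\sqrt2\Z\times\Z)$.

For each $\alpha\in(0,1)$, Hess-Childs and Rowan~\cite[Theorem 1.1]{HCRa} found an $\alpha$-H\"older field with $\|\theta^\kappa(1,\cdot)\|_{L^1}\leq C\kappa^{(1-\alpha)^2/72}\|\theta_0\|_{TV}$ for all mean-zero data. Our main result gives a \textit{stretched exponential} rate in the same regularity class.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$. There is a divergence-free $V\in L^\infty([0,1],C^\alpha(\T^2))\cap C^{\frac{\alpha}{1-\alpha}}([0,1],L^\infty(\T^2))$ with the following property. For every $0<\gamma<\frac{1-\alpha}{1+\alpha}$ there is $C(\alpha,\gamma)>0$ such that, for all $\kappa>0$ and all mean-zero $\theta_0\in TV(\T^2)$, the solution of~\eqref{eq:main} satisfies
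\begin{equation}\label{eq:rate}
\|\theta^\kappa(1,\cdot)\|_{L^\infty(\T^2)}\leq C\exp(-\kappa^{-\gamma})\|\theta_0\|_{TV(\T^2)}.
\end{equation}
\end{theorem}

The next theorem shows that~\eqref{eq:rate} never holds with $\gamma>1$, even for a single datum. Thus a stretched exponential is the correct type of decay, and the range of $\gamma$ above is asymptotically sharp as $\alpha\to0$.

\begin{theorem}\label{thm:lower}
There is a universal $C>0$ such that the following holds. Let $V\in L^2([0,1],L^\infty(\T^2))$ be divergence-free and let $\theta_0(x)=\cos(\sqrt2\pi x_1)$. Then for all $\kappa\in(0,1]$,
\[\max_{\kappa'\in[\kappa,2\kappa]}\|\theta^{\kappa'}(1,\cdot)\|_{L^2(\T^2)}\geq C^{-1}\exp\big(-C\|V\|_{L^2([0,1]\times\T^2)}^2\,\kappa^{-1}\big).\]
\end{theorem}

In the following two classes our construction reaches this threshold, so the optimal exponent there is exactly $1$.

\begin{theorem}\label{thm:sharp}
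Each of the following spaces contains a divergence-free $V$ for which~\eqref{eq:rate} holds for every $\gamma\in(0,1)$, with $C=C(V,\gamma)$:
\begin{enumerate}
\item $C([0,1]\times\T^2)$,
\item $L^q([0,1],C^\alpha(\T^2))\cap L^2([0,1],L^\infty(\T^2))$, for any $\alpha\in(0,1)$ and $1\leq q<\frac{2}{1+\alpha}$.
\end{enumerate}
\end{theorem}

Since~\eqref{eq:rate} absorbs any power of $\kappa$, the choice of norms is unimportant. The estimate can also be iterated in time. We prove the following corollary at the end of Section~\ref{sec:outline}.

\begin{corollary}\label{cor:main}
Extend the field of Theorem~\ref{thm:main} $1$-periodically in time, and let $0<\gamma<\frac{1-\alpha}{1+\alpha}$ and $\sigma\geq0$. For all sufficiently small $\kappa$ and all mean-zero $\theta_0$,
\begin{align}
\|\theta^\kappa(1,\cdot)\|_{H^\sigma(\T^2)}&\leq\exp(-\kappa^{-\gamma})\|\theta_0\|_{H^{-\sigma}(\T^2)},\label{eq:cor1}\\
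\|\theta^\kappa(t,\cdot)\|_{L^2(\T^2)}&\leq\exp\big(-\kappa^{-\gamma}(t-1)\big)\|\theta_0\|_{L^2(\T^2)},\qquad t\geq0.\label{eq:cor2}
\end{align}
\end{corollary}

In probabilistic terms, let $dX^\kappa_t=V(t,X^\kappa_t)\,dt+\sqrt{2\kappa}\,dW_t$ on $\T^2$, with $W$ a Brownian motion. Theorem~\ref{thm:main} says that, whatever the law of $X_0^\kappa$, the density of $X_1^\kappa$ is uniformly within $C\exp(-\kappa^{-\gamma})$ of a constant.

\subsection{Background}

Solutions of~\eqref{eq:main} lose energy according to $\frac{d}{dt}\|\theta^\kappa\|_{L^2}^2=-2\kappa\|\nabla\theta^\kappa\|_{L^2}^2$. For Lipschitz $V$ the loss up to time $1$ vanishes with $\kappa$. For rougher $V$ it can persist, and this \textit{anomalous dissipation} is a basic premise of the theory of scalar turbulence. The dissipation is \textit{total} if all of the energy is lost in the limit, and \textit{universal} if one field works for all mean-zero data.

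Once a universal total dissipator is known, it is natural to ask how small the solution operator can be. The exponent in an algebraic rate says little about this. Running a dissipator $N$ times at $N$ times the speed turns $\kappa^c$ into $\kappa^{Nc}$, at the cost of multiplying the velocity by $N$. On the other hand, a fixed bounded field can stir the unit scale only a bounded number of times. Going beyond all powers of $\kappa$ therefore needs a different mechanism.

\subsection{Previous work}

\subsubsection{Anomalous dissipation examples}

The first deterministic example, with a field in $L^1_tC^\alpha_x$, is in~\cite{DEIJ}. Examples in $L^\infty_tC^\alpha_x$ were then obtained from mixing~\cite{CCS,EL} and from iterated homogenization~\cite{AV,BSWa,BSWb}. Liss, Luan and Tan~\cite{LLT} recently reached every concave non-Osgood modulus of continuity. Exact extinction at positive diffusivity occurs in~\cite{HPZZ,Rowa}, for fields outside $L^1_tL^\infty_x$.

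The closest works are~\cite{HCRa} and its sequel~\cite{HCRb}. The latter gives the rate $\kappa^{(1-\alpha)^2/12}$ for a field in $L^\infty_tC^\alpha_x$. It deduces an analogue of~\eqref{eq:cor2} with $\log\kappa^{-1}$ in place of $\kappa^{-\gamma}$. We know of no earlier rate that is faster than algebraic.

\subsubsection{Connections with other problems}

For fixed $\kappa$ and $t\to\infty$, a bounded drift allows at most double exponential decay~\cite{Poon,MD}, and Rowan~\cite{Rowb} constructed a solution decaying that fast; see also~\cite{KX}. At time $1$, Poon's argument gives a lower bound that is double exponential in $\kappa^{-1}$. Theorem~\ref{thm:lower} does better by using that one field must serve a whole interval of diffusivities.

Our construction borrows several ideas. From~\cite{HCRa} we take the $\sqrt2\times1$ box, the use of the adjoint flow, and the dyadic passage from small to large scales in Section~\ref{sec:torus}. Pinching a set in two by a non-Lipschitz flow appears in~\cite{ACM}. Permuting small squares by exchanging neighbors is classical~\cite{Shn,BG}. Suppressing errors by a hierarchy of repetitions is the principle of fault-tolerant computation~\cite{vN,Gacs}. Proposition~\ref{prop:enlarge} randomizes an address one digit at a time, as in hypercube routing~\cite{Val}.

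\subsection{Contributions}

The main contribution is a way to perform an operation at unit scale with no algebraic error. In~\cite{HCRa,HCRb}, diffusion across cell boundaries costs a power of $\kappa$. We remove this cost by cutting the law of a particle into separated pieces. The pieces are made equal in mass by symmetries that hold for every $\kappa$. The second contribution is Theorem~\ref{thm:lower}, which comes from letting $\kappa$ be complex.

We do not determine the optimal exponent in $L^\infty_tC^\alpha_x$ for a fixed $\alpha\in(0,1)$. Our results place it in $[\frac{1-\alpha}{1+\alpha},1]$. Proposition~\ref{prop:cut-sharp} shows that $\frac{1-\alpha}{1+\alpha}$ is optimal for the cutting step, so an improvement would have to avoid that step. Also, our fields are less explicit than those of~\cite{HCRa}: they are defined recursively, and we do not track constants.

\subsection{Outline of contents}

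Section~\ref{sec:outline} explains the strategy, sets up the recursion, and reduces Theorems~\ref{thm:main} and~\ref{thm:sharp} to the construction of three flows. These are built in Sections~\ref{sec:cut}, \ref{sec:split} and~\ref{sec:torus}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and can be read on its own. The estimates on stochastic trajectories are in Appendix~\ref{app:stability}, and the scaling computations are in Appendix~\ref{app:regularity}.

\section{Definition of flows and proof outline}\label{sec:outline}

\subsection{Heuristic argument}

A $C^\alpha$ field can turn over a region of size $\ell$ in time $\ell^{1-\alpha}$, while the noise crosses it in time $\ell^2/\kappa$. The two times agree at $\ell=\kappa^{1/(1+\alpha)}$. At that scale there is room for $\kappa^{-\frac{1-\alpha}{1+\alpha}}$ turnovers in unit time. We want each of them to reduce the final error by a fixed factor.

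Suppose that some task at scale $1$ can be reduced to the same task at a small scale $p$, and that the reduction is exact unless the noise is unusually large. At scale $p$ we can afford almost $M=p^{-(1-\alpha)}$ attempts, each with effective diffusivity $p^{-(1+\alpha)}\kappa$. If the errors of the attempts multiply, the error of a self-similar flow satisfies
\[e(\kappa)\lesssim e\big(p^{-(1+\alpha)}\kappa\big)^{M}.\]
This relation is solved by $\exp(-\kappa^{-\frac{1-\alpha}{1+\alpha}})$. We carry out the plan for three tasks in turn.

The \textit{cutter} moves a particle away from a line. With it we can cut a distribution into separated pieces and rearrange them freely, subject only to area.

The \textit{splitter} makes a particle forget its starting point and sends it to each of two boxes with probability $\frac12$. Here incompressibility is an obstacle. Each attempt spreads the distribution over a slightly larger area, so $M$ attempts need $M$ times as much spare room as one, and the recursion does not close. We resolve this with a step that squares the fraction of spare room needed.

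The \textit{dissipator} kills all mean-zero functions on $\T^2$. A splitter run backward replaces a function, on most of the torus, by the mean of two of its local averages. For a function that changes sign under a half-period shift, we can arrange that this mean is zero. What is left is gathered into a box and erased by a splitter run forward. A dyadic decomposition handles general data.

\subsection{Flows and their solution operators}

\begin{definition}
Let $B:=[-\frac{\sqrt2}{2},\frac{\sqrt2}{2}]\times[-\frac12,\frac12]$, and normalize Lebesgue measure so that $|B|=1$. A \textit{box} of \textit{size} $\ell$ is an axis-parallel image of $B$ under a similarity of ratio $\ell$. Bisecting the long sides of a box $A$ gives two boxes $A^+$ and $A^-$, its \textit{halves}. For $r\in(0,1]$, $A[r]$ is the concentric dilate of $A$ with area $r|A|$.
\end{definition}

We prove Theorems~\ref{thm:main} and~\ref{thm:sharp} together. Until the end of Section~\ref{sec:torus}, fix one of the following spaces of fields on $\R\times\R^2$, along with its exponent $\gamma_*$:
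\begin{align*}
&\text{(I)}&&L^\infty_tC^\alpha_x\cap C_t^{\frac{\alpha}{1-\alpha}}L^\infty_x,\quad\alpha\in[0,1),&&\gamma_*:=\tfrac{1-\alpha}{1+\alpha};\\
&\text{(II)}&&L^q_tC^\alpha_x\cap L^2_tL^\infty_x,\quad\alpha\in(0,1),\ 1\leq q<\tfrac{2}{1+\alpha},&&\gamma_*:=1.
\end{align*}
For $\alpha=0$, space (I) means the bounded continuous fields.

\begin{definition}
A \textit{flow} is a divergence-free field in the chosen space that vanishes for $t\notin[0,1]$. Flows form a Banach space $\X$. A flow is \textit{supported in} a set if it vanishes outside a compact subset of that set. It is \textit{regular} if it has compact support and lies in $C^\infty_tW^{1,\infty}_x$. The \textit{adjoint} of $u$ is $u^*(t,x):=-u(1-t,x)$.
\end{definition}

Every flow lies in $L^2_tL^\infty_x$. By Girsanov's theorem, $dX_t=u(t,X_t)\,dt+\sqrt{2\kappa}\,dW_t$ has a weak solution, unique in law. We write $\sol^{u,\kappa}$ for the linear map taking the law of $X_0$ to the law of $X_1$. It is the time-one solution operator of the drift-diffusion equation. Since $\nabla\cdot u=0$, it is a contraction on $TV$ and on every $L^p$, and
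\begin{equation}\label{eq:dual}
\big(\sol^{u^*,\kappa}f\big)(x)=\int f\,d\big(\sol^{u,\kappa}\delta_x\big)\qquad\text{for }f\in L^\infty.
\end{equation}

The \textit{copy} of $u$ under a similarity $S$ of ratio $\ell$, on a time interval $[t_0,t_0+\tau]$, is the field $\tau^{-1}(DS)\,u\big(\tau^{-1}(t-t_0),S^{-1}x\big)$. Its solution operator over that interval is $\sol^{u,\kappa\tau/\ell^2}$ conjugated by $S$. Running several flows in succession means placing copies of them on consecutive time intervals.

\begin{definition}
A function of $\kappa\in(0,1]$ is \textit{negligible} if it is $O(\exp(-\kappa^{-\gamma}))$ for every $\gamma\in(0,\gamma_*)$. We write $\nl$ for a negligible function that may change from line to line. A $\kappa$-dependent measure $\mu$ is \textit{carried by} an open set $U$ if $|\mu|(\R^2\setminus K)\leq\nl(\kappa)$ for some compact $K\subseteq U$. If $\mu$ depends on other parameters, such as a starting point, then $K$ and $\nl$ must not depend on them.
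\end{definition}

The function $e^{-c/\kappa}$ is negligible. Negligibility survives multiplication by a power of $\kappa$ and the substitution $\kappa\mapsto c\kappa$. In particular, it does not depend on the fixed size or duration of a copy. The next two lemmas are proved in Appendix~\ref{app:stability}.

\begin{lemma}\label{lem:local}
There are universal $c,C>0$ such that the following holds. Let $K$ be compact, and let the flow $u$ vanish wherever $0<\dist(\cdot,K)<r$. Then for all $x\in K$,
\[\big(\sol^{u,\kappa}\delta_x\big)\{\dist(\cdot,K)\geq r\}+\big\|\sol^{u,\kappa}\delta_x-\sol^{u\indc_K,\kappa}\delta_x\big\|_{TV}\leq Ce^{-cr^2/\kappa}.\]
\end{lemma}

We use two consequences without further comment. First, mass carried by $U$ is still carried by $U$ after a flow that is supported in $U$ or that vanishes on $U$. Second, flows supported in disjoint open sets can be run at the same time and analyzed separately. The errors depend on the flows only through their supports.

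\begin{lemma}\label{lem:regular}
Let $u$ be a regular flow with time-one map $\Phi$. There are $c,C>0$, depending on $u$, such that $(\sol^{u,\kappa}\delta_x)\{|\cdot-\Phi(x)|\geq r\}\leq Ce^{-cr^2/\kappa}$ for all $x$ and $r$. Moreover, $\sol^{u,\kappa}f\to f\circ\Phi^{-1}$ in $L^1$ as $\kappa\to0$, for each $f\in L^1$.
\end{lemma}

\subsection{Constructing flows by recursion}

\begin{definition}
A \textit{program} $\Pi$ of \textit{scale} $p$ is a finite list of steps that involves two unspecified flows $s$ and $w$. There are two kinds of step.
\begin{itemize}
\item A \textit{free step} runs a fixed flow, independent of $s$ and $w$. We assume there is at least one.
\item A \textit{call} runs finitely many copies of one of $s,s^*,w,w^*$ at the same time. The copies have disjoint supports, and their similarities have a common ratio $\ell\in[p/4,p]$.
\end{itemize}
The \textit{depth} of $\Pi$ is the number of calls. Given $\Theta>0$, we assign the duration $\Theta\ell^2$ to each call, so that every call sees the diffusivity $\Theta\kappa$. We say $\Theta$ is \textit{admissible} if these durations sum to at most $\frac12$. The free steps then share the rest of $[0,1]$ equally. The resulting flow is denoted $\Pi(s,w)$.
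\end{definition}

The following lemma, proved in Appendix~\ref{app:regularity}, is the only place where the norm of $\X$ matters.

\begin{lemma}\label{lem:contraction}
Let $\gamma\in(0,\gamma_*)$. There are $z\in(0,2)$ and $b$ with $\gamma(2-z)<b<1$ such that the following holds for all small $p$. For any program of scale $p$ and depth at most $p^{-b}$, the value $\Theta=p^{z-2}$ is admissible, and
\[\Pi(s,w)=g+\mathcal L_1s+\mathcal L_2w,\]
where $g\in\X$ and $\mathcal L_1,\mathcal L_2$ are linear maps of norm at most $\frac12$.
\end{lemma}

No bound on $g$ is needed. The free steps may therefore be as numerous and as complicated as we like.

\begin{definition}\label{def:task}
A \textit{task} is a closed subspace $\X_0\subseteq\X$ together with an error function $e:\X_0\times(0,\infty)\to[0,2]$. A flow $w\in\X_0$ has \textit{order} $\gamma$ if $e(w,\kappa)=O(\exp(-\kappa^{-\gamma}))$. It \textit{solves} the task if $e(w,\cdot)$ is negligible.

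The task \textit{has seeds} if there is a negligible $\nl_0$ such that, for all $\eps,\kappa_0\in(0,1)$, some $s\in\X_0$ satisfies $e(s,\kappa)\leq\eps+\nl_0(\kappa)$ for all $\kappa\in[\kappa_0,1]$.

A \textit{recursion of gain} $M$ is a program mapping $\X_0\times\X_0$ to $\X_0$ such that, for each admissible $\Theta$,
\begin{equation}\label{eq:recursion}
e\big(\Pi(s,w),\kappa\big)\leq C\kappa^{-1}e(s,\Theta\kappa)\,e(w,\Theta\kappa)^M+\nl(\kappa),\qquad\kappa\in(0,1].
\end{equation}
Here $C$ and $\nl$ may depend on $\Pi$ and $\Theta$, but not on $s,w\in\X_0$.
\end{definition}

\begin{proposition}\label{prop:bootstrap}
Let $\gamma\in(0,\gamma_*)$. There are $0<a<b<1$ and $p_0>0$ with the following property. Suppose a task has seeds, and has a recursion of scale $p<p_0$, depth at most $p^{-b}$ and gain $M\geq p^{-a}$. Then:
\begin{enumerate}
\item\label{item:order} some flow has order $\gamma$;
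\item\label{item:all} if there are also flows of every order $\gamma'<\gamma_*$, then some flow solves the task.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $z$, $b$ and $\Theta=p^{z-2}>1$ from Lemma~\ref{lem:contraction}, and fix $a\in(\gamma(2-z),b)$. For small $p$ we have $M\geq2\Theta^\gamma$.

With $C$ and $\nl$ as in~\eqref{eq:recursion}, choose $\kappa_1\leq\Theta^{-1}$ so that for all $\kappa\leq\kappa_1$,
\begin{equation}\label{eq:kappa1}
2C\kappa^{-1}\exp(-2\kappa^{-\gamma})+2^MC\kappa^{-1}\nl_0(\Theta\kappa)+\nl(\kappa)\leq\tfrac12\exp(-\kappa^{-\gamma}).
\end{equation}
Next choose $\eps$ with $2^MC\kappa^{-1}\eps\leq\frac12\exp(-\kappa^{-\gamma})$ on $[\kappa_1/\Theta,\kappa_1]$, and let $s$ be a seed for $\eps$ and $\kappa_0=\kappa_1$. By Lemma~\ref{lem:contraction} there is $w\in\X_0$ with $w=\Pi(s,w)$.

We claim that $e(w,\kappa)\leq\exp(-\kappa^{-\gamma})$ for $\kappa\leq\kappa_1$. On $[\kappa_1/\Theta,\kappa_1]$ this follows from~\eqref{eq:recursion}, \eqref{eq:kappa1}, the choice of $s$, and $e(w,\cdot)\leq2$. If $\kappa<\kappa_1/\Theta$ and the claim holds at $\Theta\kappa$, then $e(w,\Theta\kappa)^M\leq\exp(-2\kappa^{-\gamma})$. So~\eqref{eq:recursion} and~\eqref{eq:kappa1} give the claim at $\kappa$. Induction proves Item~\ref{item:order}.

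For Item~\ref{item:all}, take flows $s_j$ of orders $\gamma_j\to\gamma_*$. By repeating each one often enough, we may assume $\sum_j2^{-j}\|s_j\|_{\X}<\infty$. Then
\[w_j:=\sum_{i\geq0}\mathcal L_2^i(g+\mathcal L_1s_{j+i})\]
converges in $\X_0$, and $w_j=\Pi(s_j,w_{j+1})$. Applying~\eqref{eq:recursion} $j+1$ times and using $e\leq2$, we get for small $\kappa$
\[e(w_0,\kappa)\leq C_j\kappa^{-j-1}e(s_j,\Theta^{j+1}\kappa)+\nl_j(\kappa),\]
with $\nl_j$ negligible. Hence $w_0$ has every order below $\gamma_j$, for every $j$.
\end{proof}

\subsection{The cutter, the splitter and the dissipator}

\begin{definition}
Let $Q:=[-1,1]^2$ and $\Sigma:=[-\frac1{10},\frac1{10}]\times[-2,2]$. We consider three tasks.
\begin{enumerate}
\item \textit{Cutting.} Here $\X_0$ consists of the flows supported in $Q$, and
\[e_{\rm cut}(w,\kappa):=\sup_{x\in\Sigma}\big(\sol^{w,\kappa}\delta_x\big)\big\{|x_2|\leq\tfrac1{10}\big\}.\]
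\item \textit{Splitting with loss $\eta\in(0,\frac1{100}]$.} Here $\X_0$ consists of the flows supported in $B$, and
\[e_\eta(w,\kappa):=\inf_\nu\sup_{x\in B[1-2\eta]}\big\|\sol^{w,\kappa}\delta_x-\nu\big\|_{TV}.\]
The infimum is over probability measures with $\nu(B^+[1-\eta])=\nu(B^-[1-\eta])=\frac12$. We call $B[1-2\eta]$ the \textit{input box} and $B^\pm[1-\eta]$ the \textit{output boxes}, and use the same terms for copies.
\item \textit{Dissipation.} Here $\X_0$ consists of the $(\sqrt2\Z\times\Z)$-periodic flows, and $e_{\rm dis}(w,\kappa)$ is the norm of $\sol^{w,\kappa}$ on the mean-zero subspace of $L^2(\T^2)$.
\end{enumerate}
\end{definition}

Solutions of these tasks are called cutters, splitters and dissipators. Each is built from Proposition~\ref{prop:bootstrap}, with the earlier ones available as free steps. The end result is the following.

\begin{theorem}\label{thm:dissipator}
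In each of the spaces \textup{(I)} and \textup{(II)}, the dissipation task has a solution.
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp} and Corollary~\ref{cor:main}}

\begin{proof}
Let $w$ be given by Theorem~\ref{thm:dissipator}, and set $V(t,x):=3w(3t-1,x)$. Then
\[\sol^{V,\kappa}=e^{\kappa\Delta/3}\,\sol^{w,\kappa/3}\,e^{\kappa\Delta/3}.\]
The heat operator maps $TV\to L^2$ and $L^2\to L^\infty$ with norm at most $C(1+\kappa^{-1/2})$. So for mean-zero data,
\[\|\theta^\kappa(1,\cdot)\|_{L^\infty}\leq C(1+\kappa^{-1})\,e_{\rm dis}(w,\kappa/3)\,\|\theta_0\|_{TV}.\]
The prefactor is negligible for $\kappa\leq1$ and bounded for $\kappa\geq1$. This gives~\eqref{eq:rate} for all $\gamma<\gamma_*$. Space (I) with $\alpha>0$ yields Theorem~\ref{thm:main}. Space (I) with $\alpha=0$ and space (II) yield Theorem~\ref{thm:sharp}.

For $\kappa\leq1$, the heat operator also maps $H^{-\sigma}\to L^2$ and $L^2\to H^\sigma$ with norm at most $C\kappa^{-\sigma/2}$. This gives~\eqref{eq:cor1}. Applying the case $\sigma=0$ on $\lfloor t\rfloor$ consecutive periods gives~\eqref{eq:cor2}.
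\end{proof}

\section{Cutting and rearranging}\label{sec:cut}

We start with three kinds of regular flow.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}
\item\label{item:stretch} Let $h$ be a smooth increasing diffeomorphism of $\R$ that is the identity outside $[-m,m]$, and let $\rho>0$. There is a regular flow supported in $[-\rho,\rho]\times[-m,m]$ whose time-one map equals $\big(x_1/h'(x_2),h(x_2)\big)$ whenever $|x_1|\leq\frac34\rho\min(1,h'(x_2))$.
\item\label{item:turn} Let $R$ be an open rectangle centered at $0$ and let $K\subseteq R$ be compact. There is a regular flow supported in $R$ and odd in $x$ whose time-one map is $x\mapsto-x$ on $K$. We call it a \textup{half-turn} of $R$.
\item\label{item:permute} Let $\pi$ be a permutation of a finite family of grid squares that is connected through shared edges. Let $K$ be a compact subset of the union of the open squares. There is a regular flow, supported in the union of the closed squares, that moves $K\cap S$ into $\inte\pi(S)$ for each square $S$.
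\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{item:stretch}, let $h_t:=(1-\beta(t))\,\mathrm{id}+\beta(t)h$, where $\beta$ rises smoothly from $0$ to $1$ inside $(0,1)$. The maps $(x_1/h_t'(x_2),h_t(x_2))$ are generated by the stream function $x_1\,(\partial_th_t\circ h_t^{-1})(x_2)$. Cut this function off in the region $\frac34\rho\leq|x_1|\leq\rho$. Since $h_t'\geq\min(1,h')$, the stated trajectories are unaffected.

For Item~\ref{item:turn}, let $N$ be a norm on $\R^2$, smooth away from $0$, with $K\subseteq\{N<1\}$ and $\{N\leq1\}\subseteq R$. The field $\nabla^\perp N^2$ is Lipschitz, odd and homogeneous of degree one. So its orbits, the level sets of $N$, have a common period, and half a period takes $x$ to $-x$. Multiply the field by a cutoff function of $N$ and by a suitable bump function of $t$.

For Item~\ref{item:permute}, write $\pi$ as a product of transpositions of adjacent squares. Each one is realized by a half-turn of the union of the two squares.
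\end{proof}

The next lemma supplies the seeds for both cutting and splitting.

\begin{lemma}\label{lem:seed}
Let $R$ be an open rectangle, and let $E,O\subseteq R$ be finite unions of rectangles with $|E|<|O|$, all axis-parallel. Let $K\subseteq\R^2$ be compact and $\eps,\kappa_0\in(0,1)$. There is a regular flow $s$ supported in $R$ such that for all $x\in K$ and $\kappa\in[\kappa_0,1]$, with $f:=e^{\kappa\Delta/2}\delta_x$,
\[\Big\|\sol^{s,\kappa}\delta_x-e^{\kappa\Delta/2}\Big(f\indc_{R^c}+\frac{\indc_O}{|O|}\int_Ef\Big)\Big\|_{L^1}\leq\eps+\int_{R\setminus E}f.\]
\end{lemma}

\begin{proof}
In a fine grid, $E$ contains fewer squares than $O$. Pick a uniformly random injection $\pi$ from the former squares to the latter, and extend it to a permutation of the squares in $R$. By Lemma~\ref{lem:moves}, some regular flow $u$, with time-one map $\Phi$, realizes $\pi$ outside a set whose area tends to $0$ with the mesh. Write $x_S$ for the center of $S$. For $\varphi,\psi\in C(\overline R)$,
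\[\int_E\varphi\,(\psi\circ\Phi)=\sum_{S\subseteq E}|S|\,\varphi(x_S)\psi(x_{\pi(S)})+o(1).\]
The mean of the sum tends to $|O|^{-1}\int_E\varphi\int_O\psi$. Its variance tends to $0$, since distinct variables $\psi(x_{\pi(S)})$ have covariance $O(|S|)$.

The functions $f$, and the functions $e^{\kappa\Delta/2}g$ with $|g|\leq1$ and $\kappa\in[\kappa_0,1]$, form precompact families in $C(\overline R)$. By finite nets and duality, we can therefore fix the grid and $\pi$ so that, for all $x$ and $\kappa$,
\[\Big\|e^{\kappa\Delta/2}\Big((f\indc_E)\circ\Phi^{-1}-\frac{\indc_O}{|O|}\int_Ef\Big)\Big\|_{L^1}\leq\frac\eps2.\]
Let $s$ run $u$ on $[\frac12,\frac12+\tau]$. Then $\sol^{s,\kappa}\delta_x=e^{\kappa(1/2-\tau)\Delta}\sol^{u,\kappa\tau}f$. By Lemma~\ref{lem:regular}, this tends to $e^{\kappa\Delta/2}(f\circ\Phi^{-1})$ as $\tau\to0$. The convergence is uniform because the functions $f$ form a compact subset of $L^1$. Since $\Phi$ is the identity outside $R$, any small $\tau$ works.
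\end{proof}

\begin{proposition}\label{prop:cutter}
The cutting task has a solution.
\end{proposition}

\begin{proof}
For seeds, apply Lemma~\ref{lem:seed} with $R=\inte Q$, $K=\Sigma$, $E=(-\frac15,\frac15)\times(-1,1)$ and $O=(-1,1)\times(\frac15,1)$. Up to mass $Ce^{-c/\kappa}$, the function $f$ lives on $\{|x_1|<\frac15\}$, so $f\indc_{R^c}$ lives on $\{|x_2|\geq1\}$. Hence $e_{\rm cut}(s,\kappa)\leq\eps+Ce^{-c/\kappa}$ on $[\kappa_0,1]$, with universal constants.

By Proposition~\ref{prop:bootstrap}, it now suffices to find, for any $a\in(0,1)$ and all small $p$, a recursion of scale $p$, gain $M:=\lceil p^{-a}\rceil$ and depth $M+1$.

Suppose $L>1$ and $Lr\leq\frac14$. Since $\frac{1-Lr}{1-r}>1-Lr$, there is a smooth odd $h$ with $h(y)=Ly$ for $|y|\leq r$, $h(y)=y$ for $|y|\geq1$, and $h'\geq1-Lr$. Let $G_{L,r}$ be the flow of Lemma~\ref{lem:moves}, Item~\ref{item:stretch}, for this $h$ and $\rho=m=1$. The formula for its time-one map is valid for $|x_1|\leq\frac12$. The program is as follows.
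\begin{enumerate}
\item Run $G_{2/p,\,2p^2}$.
\item Perform $M+1$ rounds, each a call on $pQ$ followed by $G_{40,\,3p}$. The first round calls $s$ and the others call $w$.
\item Run $G_{1/(8p),\,2p}$.
\end{enumerate}

Start a particle in $\Sigma$. By Lemmas~\ref{lem:local} and~\ref{lem:regular}, the following hold outside an event of negligible probability. Each free step ends within $p/100$ of the deterministic image. Each call started at $x$ ends within $p/100$ of $pQ\cup\{x\}$, and within $p/100$ of $x$ if $|x_2|>2p$. Since $Mp\to0$ as $p\to0$, the lower bounds on $h'$ then give $|x_1|\leq\frac12$ at the start of every step.

Call a position \textit{safe} if $|x_2|>2p$, and \textit{active} if it lies in $p\Sigma$. The first map sends each point of $\Sigma$ into $\{|x_2|\geq4p\}$ or into $\{|x_1|\leq p/20\}$. So after the first step the particle is safe or active. A safe particle remains safe after a round.

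An active particle ends the call in $[-2p,2p]\times[-3p,3p]$. The map of $G_{40,3p}$ sends this set into $\{|x_1|\leq p/20\}$, so the particle is again safe or active. It is safe if $|x_2|>p/10$ at the end of the call. That fails with conditional probability at most $e_{\rm cut}(s,\Theta\kappa)$ in the first round, and at most $e_{\rm cut}(w,\Theta\kappa)$ in the others.

By the Markov property, the particle is safe after the last round except with probability $e_{\rm cut}(s,\Theta\kappa)e_{\rm cut}(w,\Theta\kappa)^M+\nl$. The final map sends safe points into $\{|x_2|\geq\frac14\}$. This proves~\eqref{eq:recursion}.
\end{proof}

We now cut along an arbitrary segment.

\begin{lemma}\label{lem:cut}
Let $U$ be open, let $K\subseteq U$ be compact, and let $I\subseteq U$ be an open segment whose endpoints are not in $U$. There is a flow $u$, supported in $U$ and in any prescribed neighborhood of $I$, such that $\sol^{u,\kappa}\delta_x$ is carried by $U\setminus I$ for $x\in K$.
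\end{lemma}

\begin{proof}
We may assume $I=\{0\}\times(-m,m)$. Choose $0<m_1<m_2<m$ with $K\cap I\subseteq\{|x_2|<m_1\}$. For small $\rho$, the rectangle $R:=[-\rho,\rho]\times[-m_2,m_2]$ lies in $U$ and in the prescribed neighborhood, and $K\cap R\subseteq\{|x_2|\leq m_1\}$.

Take $r>0$ with $4r<\min(\rho,m_1,m_2-m_1)$. There is an odd diffeomorphism $h$, equal to the identity outside $[-m_2,m_2]$, with $h(r/10)>m_1$ and $h'\geq1$ on $[-2r,2r]$. Let $\Phi$ be the time-one map given by Lemma~\ref{lem:moves}, Item~\ref{item:stretch}. The formula for $\Phi$ holds on $2rQ\cup\overline I$. It shows that $\Phi^{-1}(K)\subseteq U$ misses the compact set
\[(2rQ\cup\overline I)\cap\{|x_2|\geq r/10\}.\]
Let $K'\subseteq U$ be a compact neighborhood of $\Phi^{-1}(K)$ that also misses this set.

First run the adjoint of the flow that generates $\Phi$. It brings the particle into $K'$, up to negligible error. Then run a copy of the cutter on $rQ$, rotated by a right angle. A particle in $K'\cap2rQ$ has $|x_2|<r/10$, so it ends in $3rQ\cap\{|x_1|>r/10\}$, up to negligible error. The rest of $K'$ is at positive distance from $I\cup rQ$, and Lemma~\ref{lem:local} keeps those particles away from $I$.
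\end{proof}

\begin{proposition}\label{prop:transport}
Let $\Omega$ be open and connected. Let $K_1,\dots,K_m\subseteq\Omega$ be disjoint compact sets, and let $O_1,\dots,O_m\subseteq\Omega$ be disjoint open sets with $|K_i|<|O_i|$. There is a flow $u$ supported in $\Omega$ such that, for each $i$, $\sol^{u,\kappa}\delta_x$ is carried by $O_i$ for $x\in K_i$.
\end{proposition}

\begin{proof}
Choose compact sets $K_i'\subseteq O_i$ with $|K_i'|>|K_i|$. Choose a connected open set, compactly contained in $\Omega$, that contains all $K_i$ and $K_i'$. The closed squares of a fine grid that meet this set lie in $\Omega$ and are connected through edges. Let $P_i$ be the union of those meeting $K_i$, so that $K_i\subseteq\inte P_i$. If the grid is fine enough, the $P_i$ are disjoint. Also, the squares meeting $K_i'$ then lie in $O_i$ and outnumber the squares of $P_i$.

Starting from $U=\inte P_i$, apply Lemma~\ref{lem:cut} in turn to each component of the intersection of $U$ with a horizontal grid line, removing that component from $U$ each time. Then do the same for the vertical lines. After finitely many cuts, the mass from $K_i$ is carried by the union of the open squares of $P_i$. A permutation from Lemma~\ref{lem:moves} moves these squares into $O_i$, and Lemma~\ref{lem:regular} finishes the proof.
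\end{proof}

Suppose mass is carried by a union of disjoint bounded open sets $U_i\subseteq\Omega$, and $|U_i|\leq|O_i|$. Compact subsets of $U_i$ have area less than $|O_i|$, so Proposition~\ref{prop:transport} applies. We then say that we \textit{transport} $U_i$ into $O_i$ within $\Omega$. Cuts and transports are free steps.

The following fact is not needed later. It shows that Proposition~\ref{prop:cutter} has the optimal exponent in space (I). Its proof is in Appendix~\ref{app:stability}.

\begin{proposition}\label{prop:cut-sharp}
Let $\alpha\in(0,1)$, and let $u\in L^\infty_tC^\alpha_x$ be a flow supported in $Q$. Then there is $C>0$ with $e_{\rm cut}(u,\kappa)\geq\exp\big(-C\kappa^{-\frac{1-\alpha}{1+\alpha}}\big)$ for all small $\kappa$.
\end{proposition}

\section{Splitting into equal halves}\label{sec:split}

The goal of this section is the following.

\begin{theorem}\label{thm:splitter}
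For some $\eta\in(0,\frac1{100}]$, the task of splitting with loss $\eta$ has a solution.
\end{theorem}

Fix $0<a<b<1$. For small $p$, let $\lambda$ be the integer power of $2$ in $(p^b/2,p^b]$, and set
\begin{equation}\label{eq:parameters}
M:=\lceil p^{-a}\rceil,\qquad\eta:=12\lambda^2,\qquad\zeta:=20M\eta.
\end{equation}
Since $\zeta/\lambda=O(p^{b-a})$ and $b<1$, we may take $p$ so small that
\begin{equation}\label{eq:small}
\big(2\log_2p^{-1}+2\big)\zeta<\lambda,\qquad2p\leq\lambda\leq\tfrac1{100}.
\end{equation}

We build a recursion in three stages. Proposition~\ref{prop:amplify} raises the error to the power $M$ at scale $p$, and the loss grows from $\eta$ to $\zeta$. Proposition~\ref{prop:enlarge} passes to large boxes, and the loss grows to $\lambda$. Proposition~\ref{prop:recover} brings the loss back to $\eta$.

Throughout, $s$ and $w$ are arbitrary flows supported in $B$, and
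\[\delta:=e_\eta(s,\Theta\kappa)\,e_\eta(w,\Theta\kappa)^M.\]
For numbers or measures, $\approx$ means that the difference is at most $C\delta+\nl(\kappa)$ in absolute value or total variation. All constants, negligible functions and compact sets are independent of $s$, $w$ and the starting point. They may depend on $p$. The estimates hold for any fixed positive durations of the free steps, so the programs below can be used inside longer ones. We write $\sol$ for the solution operator of the program under discussion.

\begin{proposition}\label{prop:amplify}
Let $A$ be a box with size in $[p/2,p]$. There is a program of scale $p$ and depth $2M+2$, supported in $\inte A$, such that the following holds for $x\in A[1-\zeta]$. The measure $\sol\delta_x$ is carried by $\inte A^+\cup\inte A^-$, and $\sol\delta_x\approx\nu$. Here $\nu$ is a probability measure independent of $x$, and $\nu(A^\pm)\approx\frac12$.
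\end{proposition}

\begin{proof}
Center $A$ at the origin. Let $J:=2M+2$ and $r_j:=(1-3\eta)^{J+1-j}$ for $0\leq j\leq J$. Then
\begin{equation}\label{eq:rj}
r_0\geq1-15M\eta>1-\zeta,\qquad(1+\eta)r_{j-1}\leq(1-2\eta)r_j,\qquad(1+\eta)r_J<1.
\end{equation}
The program first cuts $\inte A[r_0]$ into its two halves and then performs $J$ rounds. Before round $j$, the mass will be carried by $U_j\cup(-U_j)$, where $U_j\subseteq\inte A^+$ is open and $|U_j|\leq(1+\eta)r_{j-1}|A^+|$. This holds for $j=1$. Round $j$ has four parts.
\begin{enumerate}
\item Within $\inte A^+$, transport $U_j$ into the interior of $A^+[(1-2\eta)r_j]$. This is possible by~\eqref{eq:rj}.
\item Make a call on $A^+[r_j]$. Use $s$ if $j\leq2$ and $w$ otherwise. The ratio of this call lies in $[p/4,p]$.
\item Cut $\inte A^+[(1+\eta)r_j]$ into its two halves, by a flow whose support misses the output boxes of the call. Within $\inte A^+$, transport the two halves into open sets of the same area, one in $A^+\cap A[\frac12]$ and one in $A^+\setminus A[\frac12]$. There is room, since each of these regions has area $|A^+|/2$.
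\item Perform a half-turn of $\inte A[\frac12]$.
\end{enumerate}
During parts 1--3, we also run in $A^-$ the copy of the same flow under $x\mapsto-x$. The two target sets in part 3 form $U_{j+1}$. The velocity is odd during the whole round, so the operator $\sol_j$ of round $j$ commutes with the reflection $\mu\mapsto\check\mu$ through the origin. We take all compact carrying sets to be symmetric.

Let $\eps_j$ be the value of $e_\eta(\cdot,\Theta\kappa)$ for the flow called in round $j$. The half-turn moves the contents of one output box to $A^-$ and leaves the contents of the other in $A^+$. So there is a probability measure $\nu_j$ with $|\nu_j(A^\pm)-\frac12|\leq\nl$ such that
\[\|\sol_j\delta_y-\nu_j\|_{TV}\leq\eps_j+\nl\]
for $y$ in the compact carrying subset of $U_j$. For $-y$ the same holds with $\check\nu_j$.

Now let $\mu$ be carried by $U_j\cup(-U_j)$, with the same compact carrying set, total mass zero and $\|\mu\|_{TV}\leq2$. Then
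\begin{equation}\label{eq:round}
\big\|\sol_j\mu-\mu(A^+)(\nu_j-\check\nu_j)\big\|_{TV}\leq\eps_j\|\mu\|_{TV}+\nl.
\end{equation}
In particular, $|(\sol_j\mu)(A^+)|\leq\eps_j\|\mu\|_{TV}+\nl$. For odd $j$ we have $\eps_{j+1}=\eps_j$, so applying~\eqref{eq:round} in round $j+1$ gives
\[\|\sol_{j+1}\sol_j\mu\|_{TV}\leq3\eps_j\|\mu\|_{TV}+\nl.\]
Put $\sol':=\sol_J\cdots\sol_1$. We conclude that $\|\sol'(\delta_y-\delta_{y'})\|_{TV}\leq2\cdot3^{M+1}\delta+\nl$ for all $y,y'$ in the compact set that carries the mass after the first cut. Fix one such $y$ and let $\nu:=\frac12\sol'(\delta_y+\delta_{-y})$. Then $\sol\delta_x\approx\nu$. Also, $\nu=\check\nu$ and $\nu$ is carried by the two open halves, so $\nu(A^\pm)\approx\frac12$.
\end{proof}

Let $A\subseteq B$ be a box of size at least $p$. Halve it repeatedly until the pieces have size in $(p/\sqrt2,p]$. We call the resulting $2^k$ boxes the \textit{cells} of $A$. Note that $k\leq2\log_2p^{-1}+1$.

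\begin{proposition}\label{prop:enlarge}
Let $A\subseteq B$ be a box of size at least $p$. There is a program $\Pi_A$ of scale $p$ and depth $(k+1)(2M+2)$, supported in $\inte A$, such that the following holds for $x\in A[1-\lambda]$. The measure $\sol\delta_x$ is carried by the union of the open cells, it gives mass $\approx2^{-k}$ to each of them, and $\sol\delta_x\approx\nu_A$. Here $\nu_A$ is a probability measure independent of $x$.
\end{proposition}

\begin{proof}
Label the cells as $A_\iota$ with $\iota\in\{+,-\}^k$, and let $t_j:=(1-\zeta)^{k+1-j}$ for $0\leq j\leq k+1$. By~\eqref{eq:small}, $t_0>1-\lambda$. All transports below are within $\inte A$.

First transport $\inte A[t_0]$ into $\bigcup_\iota\inte A_\iota[t_0]$. Then do the following for $j=1,\dots,k+1$. Run Proposition~\ref{prop:amplify} in all of the boxes $A_\iota[t_j]$ at once; it applies because $t_{j-1}=(1-\zeta)t_j$. If $j\leq k$, transport the open half $\inte(A_\iota[t_j])^\pm$ into $\inte A_{\iota'}[t_j]$, where $\iota'$ is $\iota$ with its $j$th entry set to $\pm$. Each target receives exactly two halves, so the areas match.

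Each run of Proposition~\ref{prop:amplify} divides the mass of a cell equally between the two halves, up to $\approx$. So the $j$th transport averages the masses of the cells over the $j$th entry of $\iota$. After $k$ such transports, every cell has mass $\approx2^{-k}$. The last run then gives $\sol\delta_x\approx2^{-k}\sum_\iota\nu_\iota$, where $\nu_\iota$ is the measure of Proposition~\ref{prop:amplify} for $A_\iota$.
\end{proof}

The next proposition is the key step. Running Proposition~\ref{prop:enlarge} backward makes the density constant outside a frame of area about $\lambda$. A constant density can be divided into equal parts by identical cuts, at no cost in area. Only the frame must be divided by Proposition~\ref{prop:enlarge}, and that costs area of order $\lambda^2$.

\begin{proposition}\label{prop:recover}
For all small $p$, the task of splitting with the loss $\eta$ of~\eqref{eq:parameters} has a recursion of scale $p$, gain $M$ and depth at most $p^{-b}$.
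\end{proposition}

\begin{proof}
In this proof, $\approx$ allows an error $C\kappa^{-1}\delta+\nl$. Let
\[N:=2/\lambda,\qquad B':=B[1-2\eta],\qquad B'':=B[1-\tfrac32\eta],\qquad B'[1-\lambda]=[-X,X]\times[-Y,Y].\]
Start a particle at $x\in B'$. Transports are within $\inte B$ unless we say otherwise.

\medskip
\noindent\textit{Step 1: making the density constant.} Run the zero flow, which gives a density $f_0\leq C\kappa^{-1}$. Then run the adjoint of $\Pi_{B'}$, that is, the adjoints of its steps in reverse order. The resulting density $f$ satisfies $0\leq f\leq C\kappa^{-1}$ and is carried by every neighborhood of $B'$. By~\eqref{eq:dual} and Proposition~\ref{prop:enlarge},
\begin{equation}\label{eq:flat}
f\approx d:=\int f_0\,d\nu_{B'}\qquad\text{uniformly on }B'[1-\lambda].
\end{equation}
The number $d\leq C\kappa^{-1}$ may depend on $x$.

\medskip
\noindent\textit{Step 2: cutting out $N$ equal pieces.} Let $Y''$ be the height of the top edge of $B''$, and let $Y'$ lie strictly between the heights of the top edges of $B'$ and $B''$. Divide $(-X,X)\times(-Y,Y'')$ into $N$ congruent open columns $R_1,\dots,R_N$. In a column $R$, put
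\[R^{\rm lo}:=R\cap\{x_2<Y\},\qquad R^{\rm hi}:=R\cap\{x_2>Y'\}.\]
Then $f\approx d$ on $R^{\rm lo}$, and $f$ has negligible mass in $R^{\rm hi}$. We have $|B''|-|B'[1-\lambda]|=\frac\eta2+\lambda(1-2\eta)$. So we can choose closed rectangles $P_i\subseteq R_i^{\rm lo}$, placed identically in their columns, such that
\[U:=\inte B''\setminus\bigcup_iP_i\qquad\text{satisfies}\qquad\lambda/2\leq|U|\leq2\lambda.\]

Fix one column $R$, with its rectangle $P$. We claim there are a compact neighborhood $F$ of $\partial P$ and a flow $v$ supported in $R$ such that
\begin{equation}\label{eq:v}
\sol^{v,\kappa}\indc_F\text{ is carried by }R^{\rm hi},\qquad\sol^{v,\kappa}\indc_P\text{ is carried by }R^{\rm lo}\cup R^{\rm hi}.
\end{equation}
Let $H:=R^{\rm lo}\cap\{x_2>Y-\sigma\}$, with $\sigma$ so small that $|H|\leq|R^{\rm hi}|$. Choose $F\subseteq R^{\rm lo}$ with $|F|<|H|$. The flow $v$ has three parts. It first transports $F$ into $H$ within $R^{\rm lo}$; the image of $\indc_P$ is then still carried by $R^{\rm lo}$. It next cuts $R^{\rm lo}$ along $\{x_2=Y-\sigma\}$, avoiding the compact subset of $H$ that carries the image of $\indc_F$. Finally, within $R$, it transports $H$ into $R^{\rm hi}$ and $R^{\rm lo}\setminus\overline H$ into $R^{\rm lo}$. This proves~\eqref{eq:v}.

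Our program now runs translates of $v^*$ in all of the columns at once. Let $\tau$ be the duration of this step and $g$ the resulting density. By duality, Lemma~\ref{lem:local}, \eqref{eq:flat} and~\eqref{eq:v},
\[\int_{F_i}g\leq\nl,\qquad\int_{P_i}g\approx d\int_{R^{\rm lo}}\sol^{v,\tau\kappa}\indc_P,\]
where $F_i$ is the translate of $F$ in $R_i$. The last expression does not depend on $i$. Thus $g$ is carried by $U\cup\bigcup_i\inte P_i$, and all of the $P_i$ have the same mass up to $\approx$.

\medskip
\noindent\textit{Step 3: dividing the remainder.} Let $D\subseteq B$ be a box with $|D|=|U|/(1-\lambda)\leq|U|+4\lambda^2$. Since $\eta=12\lambda^2$,
\begin{equation}\label{eq:omega}
\omega:=|D|+\sum_i|P_i|\leq1-\tfrac32\eta+4\lambda^2=1-\eta-2\lambda^2.
\end{equation}
Transport $U$ into $\inte D[1-\lambda]$, and the sets $\inte P_i$ into disjoint open sets $P_i'\subseteq B\setminus D$ of the same area. Run $\Pi_D$.

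The number of cells of $D$ is a power of $2$. It is at least $|D|p^{-2}\geq\lambda/(2p^2)\geq N$, by~\eqref{eq:small}. So we can divide the open cells into $N$ groups of equal size. Let $W_i$ be the union of $P_i'$ and the $i$th group. The $W_i$ are disjoint open sets of area $\omega/N$, their union carries the law, and their masses agree up to $\approx$. Hence each $W_i$ has mass $\approx1/N$, whatever $x$ is.

\medskip
\noindent\textit{Step 4: forgetting the starting point.} Choose disjoint congruent boxes $D_+,D_-\subseteq B$ with
\[|D_\pm|=\frac{\omega}{N(1-\lambda)}\leq\frac\omega N+\lambda^2.\]
Transport $W_1$ into $\inte D_+[1-\lambda]$ and $W_2$ into $\inte D_-[1-\lambda]$. Divide the other $W_i$ into two groups of $\frac N2-1$ sets. In the same transport, send these groups into disjoint open sets $O_\pm\subseteq B\setminus(D_+\cup D_-)$, each of area $(1-\lambda)\omega/2$. There is room by~\eqref{eq:omega}. Run $\Pi_{D_+}$ and $\Pi_{D_-}$. The part of the law in $D_\pm$ is now $\approx N^{-1}\nu_{D_\pm}$, which does not depend on $x$. The part in $O_\pm$ has mass $\approx\frac12-\frac1N$.

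Let $G_\pm:=B^\pm[1-\eta]$. Since $\omega\leq1-\eta$, there are open rectangles $O_\pm'\subseteq G_\pm[1-\lambda]$ of area $(1-\lambda)\omega/2$. By~\eqref{eq:omega},
\[|G_\pm\setminus O'_\pm|=\frac{1-\eta-\omega}{2}+\frac\omega N\geq|D_\pm|.\]
So we may transport $O_\pm$ into $O_\pm'$ and $\inte D_\pm$ into $\inte G_\pm\setminus\overline{O_\pm'}$. Finally, run $\Pi_{G_+}$ and $\Pi_{G_-}$.

The mass from $O_\pm$ becomes $\approx(\frac12-\frac1N)\nu_{G_\pm}$. The mass from $D_\pm$ becomes the image of $N^{-1}\nu_{D_\pm}$ under the remaining steps, which is again independent of $x$. Both parts stay in $G_\pm$. Thus the final law is $\approx$ a probability measure that is independent of $x$ and gives mass $\approx\frac12$ to each of $G_\pm$. Changing that measure by an error of the same size makes these masses exactly $\frac12$. This is~\eqref{eq:recursion}.

All steps are supported in $B$. We used Proposition~\ref{prop:enlarge} six times, on boxes of area at least $\lambda/4\geq p^2$. The depth is therefore $O(p^{-a}\log p^{-1})$, which is at most $p^{-b}$ for small $p$.
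\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitter}]
Every splitting task has seeds. To see this, apply Lemma~\ref{lem:seed} with $R=\inte B$, $K=B[1-2\eta]$, $E=B[1-\frac53\eta]$ and $O=B^+[1-\frac43\eta]\cup B^-[1-\frac43\eta]$. Up to $Ce^{-c(\eta)/\kappa}$, the function $f$ lives on $E$, and $|O|^{-1}e^{\kappa\Delta/2}\indc_O$ gives mass $\frac12$ to each output box.

Propositions~\ref{prop:bootstrap} and~\ref{prop:recover} now show that for every $\gamma<\gamma_*$ there are flows of order $\gamma$ with arbitrarily small loss. Fix one such application, with its recursion and its loss $\eta\leq\frac1{100}$. By Item~\ref{item:all} of Proposition~\ref{prop:bootstrap}, it remains to find flows of every order $\gamma<\gamma_*$ for this particular $\eta$.

Take a flow of order $\gamma'\in(\gamma,\gamma_*)$ with loss $\eta'\leq\eta/2$, and run its copy on $B[1-\eta]$. The input box of the copy contains $B[1-2\eta]$. Its output boxes have area less than $|B^\pm[1-\eta]|$, so we can then transport them into $\inte B^\pm[1-\eta]$ within $\inte B$. The resulting flow has order $\gamma$ for the loss $\eta$.
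\end{proof}

\section{Universal total dissipation}\label{sec:torus}

Let $\mathcal R(x_1,x_2):=2^{-1/2}(-x_2,x_1)$ and $\Lambda_j:=\mathcal R^j(\sqrt2\Z\times\Z)$. Then $\Lambda_1=\frac{\sqrt2}{2}\Z\times\Z$, and each $\Lambda_j$ has index two in $\Lambda_{j+1}$. Let $\mathcal M_j\subseteq L^2(\T^2)$ be the space of mean-zero $\Lambda_j$-periodic functions. Let $\mathcal H_j\subseteq\mathcal M_j$ consist of those that change sign under translation by $\Lambda_{j+1}\setminus\Lambda_j$. For every $J$ we have the orthogonal decomposition
\begin{equation}\label{eq:decomp}
\mathcal M_0=\mathcal H_0\oplus\dots\oplus\mathcal H_{J-1}\oplus\mathcal M_J.
\end{equation}
A $\Lambda_i$-periodic flow preserves $\mathcal M_i$, and it preserves $\mathcal H_j$ for every $j<i$.

\begin{proposition}\label{prop:odd}
There is a $\Lambda_0$-periodic flow $Z$ such that $\|\sol^{Z,\kappa}\|_{\mathcal H_0\to L^2(\T^2)}$ is negligible.
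\end{proposition}

\begin{proof}
We extend periodically any flow supported in the interior of a translate of $B$. By Lemma~\ref{lem:local}, the planar estimates for such a flow remain valid. Fix a splitter from Theorem~\ref{thm:splitter}.

Define a flow $u$ supported in $\inte B$ as follows. Run a copy of the splitter on $B[0.9]$; its input box contains $B[0.8]$. Transport its output boxes, each of area less than $0.45$, into $\inte B^\pm[0.95]$. Then run two copies of the splitter on $B^\pm[0.99]$ that are translates of each other by $h:=(\frac{\sqrt2}{2},0)$. There is then a probability measure $\mu$ such that
\[\big\|\sol^{u,\kappa}\delta_x-\tfrac12\big(\mu+\mu(\cdot-h)\big)\big\|_{TV}\leq\nl\qquad\text{for }x\in B[0.8].\]

Let $\varphi\in\mathcal H_0$ with $\|\varphi\|_{L^\infty}\leq1$. Since $\varphi(\cdot+h)=-\varphi$, identity~\eqref{eq:dual} gives $|\sol^{u^*,\kappa}\varphi|\leq\nl$ on $B[0.8]$. So after running $u^*$, we have a bounded mean-zero function on $\T^2$ that is carried by $\T^2\setminus B[0.7]$.

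This set meets each of the circles $\{x_1=0\}$ and $\{x_2=0\}$ in an open segment. Cut along these two segments in turn. Lemma~\ref{lem:cut} applies on $\T^2$, because its flow is supported in a thin rectangle. The function is now carried by a set of area $0.3$ in the interior of the box $\widetilde B:=B+(\frac{\sqrt2}{2},\frac12)$. Within $\inte\widetilde B$, transport this set into $\inte\widetilde B[0.8]$, and run a copy of the splitter on $\widetilde B[0.9]$. Since the total mass is zero, the result has negligible $L^1$ norm.

Let $Z$ consist of these steps, with the zero flow run before and after them. The two heat steps map $L^2\to L^\infty$ and $L^1\to L^2$ with norm at most $C\kappa^{-1/2}$, and the first preserves $\mathcal H_0$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dissipator}]
Let $Z_j$ be the copy of $Z$ under $\mathcal R^j$. It is $\Lambda_j$-periodic. If it is run for a time $\tau$, its norm on $\mathcal H_j$ equals $\|\sol^{Z,2^j\tau\kappa}\|_{\mathcal H_0\to L^2}$.

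We first find seeds. Run the zero flow on $[0,\frac12]$, then $Z_{J-1},\dots,Z_0$ in this order for a time $\tau$ each, and then the zero flow again. The first step contracts $\mathcal M_J$ by a factor $\exp(-c2^J\kappa)$. A component in $\mathcal H_j$ stays in $\mathcal H_j$ until $Z_j$ acts on it. By~\eqref{eq:decomp}, the error is at most
\[\exp(-c2^J\kappa)+\sum_{j<J}\big\|\sol^{Z,2^j\tau\kappa}\big\|_{\mathcal H_0\to L^2}.\]
This is at most $\eps$ on $[\kappa_0,1]$ if we take $J$ large and then $\tau$ small.

For the recursion, let $0<a<b<1$, $p:=2^{-J/2}$ and $M:=\lceil p^{-a}\rceil$. Call $s$ once and $w$ $M$ times, always with the similarity $\mathcal R^J$. Then run the free steps $Z_{J-1},\dots,Z_0$. The calls are $\Lambda_J$-periodic. So they preserve $\mathcal H_j$ for $j<J$, and they contract $\mathcal M_J$ by the factor $e_{\rm dis}(s,\Theta\kappa)e_{\rm dis}(w,\Theta\kappa)^M$. As before, $Z_j$ makes the component in $\mathcal H_j$ negligible. This proves~\eqref{eq:recursion}, and the depth $M+1$ is at most $p^{-b}$ for large $J$.

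Item~\ref{item:order} of Proposition~\ref{prop:bootstrap} gives flows of every order below $\gamma_*$, and Item~\ref{item:all} then gives a solution.
\end{proof}

\section{A lower bound for every flow}\label{sec:lower}

The solution is a bounded holomorphic function of $\kappa$ in the right half-plane. If it were too small on an interval near $0$, it would be too small for large $\kappa$, where the drift is a perturbation. The comparison below is a case of the classical two-constants theorem~\cite{Ran}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal E:=\|V\|^2_{L^2([0,1]\times\T^2)}$, and rescale so that $\|\theta_0\|_{L^2}=1$. The first two positive eigenvalues of $-\Delta$ on $\T^2$ are $\mu:=2\pi^2$ and $2\mu$, and $\theta_0$ lies in the first eigenspace. For complex $z$ with $\operatorname{Re}z>0$, let $\psi^z$ solve
\[\partial_t\psi^z=z(\Delta+\mu)\psi^z-V\cdot\nabla\psi^z,\qquad\psi^z(0,\cdot)=\theta_0.\]
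For real $z$ we have $\psi^z=e^{\mu zt}\theta^z$. Put $\mathcal D(\psi):=\|\nabla\psi\|_{L^2}^2-\mu\|\psi\|_{L^2}^2$, which is nonnegative on mean-zero functions. Since $V\cdot\nabla$ is skew-symmetric,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|\psi^z\|_{L^2}^2=-2\operatorname{Re}z\,\mathcal D(\psi^z)\leq0.
\end{equation}
The Fourier--Galerkin approximations also satisfy~\eqref{eq:energy} and are holomorphic in $z$. They converge weakly to the solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$. That solution obeys the energy identity, and so is unique, because $V\psi^z\in L^2_{t,x}$. By Vitali's theorem, $z\mapsto\psi^z(1,\cdot)$ is holomorphic. Therefore $F(z):=\log\|\psi^z(1,\cdot)\|_{L^2}$ is subharmonic and nonpositive on the half-plane.

Now let $z$ be real. Write $\psi^z=\psi_1+\psi_2$, where $\psi_1$ is the projection onto the first eigenspace. Then $\|\nabla\psi_1\|_{L^\infty}\leq C$ and $\mathcal D(\psi^z)=\mathcal D(\psi_2)\geq\mu\|\psi_2\|_{L^2}^2$. Hence
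\[\frac12\frac{d}{dt}\|\psi_2\|_{L^2}^2+z\mathcal D(\psi_2)=-\int(V\cdot\nabla\psi_1)\psi_2\leq\frac z2\mathcal D(\psi_2)+\frac Cz\|V(t,\cdot)\|_{L^2}^2.\]
Since $\psi_2(0,\cdot)=0$, this gives $z\int_0^1\mathcal D(\psi^z)\,dt\leq C\mathcal E/z$. By~\eqref{eq:energy}, $\|\psi^z(1,\cdot)\|_{L^2}^2\geq1-C\mathcal E/z$. Thus
\begin{equation}\label{eq:infinity}
\liminf_{z\to+\infty}zF(z)\geq-C\mathcal E.
\end{equation}

Suppose that $F\leq-L$ on $[\kappa,2\kappa]$ for some $L\geq0$. Consider
\[H(z):=\int_1^2\log\Big|\frac{z+t\kappa}{z-t\kappa}\Big|\,dt.\]
On the closed half-plane, $H$ is continuous and $0\leq H\leq C_1$ with $C_1$ universal. It is harmonic off $[\kappa,2\kappa]$, and it vanishes on the imaginary axis and at infinity. The maximum principle gives $F\leq-LH/C_1$. Since $zH(z)\to3\kappa$ as $z\to+\infty$, \eqref{eq:infinity} forces $L\leq C\mathcal E/\kappa$.

We conclude that $\max_{[\kappa,2\kappa]}F\geq-C\mathcal E/\kappa$. The theorem follows, since $\theta^{\kappa'}(1,\cdot)=e^{-\mu\kappa'}\psi^{\kappa'}(1,\cdot)$ and $\kappa'\leq2$.
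\end{proof}

\appendix

\section{Stability estimates for stochastic trajectories}\label{app:stability}

Let $X$ solve $dX_t=u(t,X_t)\,dt+\sqrt{2\kappa}\,dW_t$ with $X_0=x$. We use the standard bound
\begin{equation}\label{eq:BM}
\P\Big(\sqrt{2\kappa}\sup_{t\leq1}|W_t|\geq r\Big)\leq Ce^{-cr^2/\kappa}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\sigma$ be the first time that $\dist(X_t,K)=r/2$. If $\sigma\leq1$, let $\sigma'$ be the last time before $\sigma$ at which $X_t\in K$. The drift vanishes along the path on $(\sigma',\sigma)$, so $\sqrt{2\kappa}\,|W_\sigma-W_{\sigma'}|\geq r/2$. By~\eqref{eq:BM}, $\P(\sigma\leq1)\leq Ce^{-cr^2/\kappa}$. The same holds for the drift $u\indc_K$. The two drifts agree within distance $r/2$ of $K$. So by Girsanov's formula, the two laws on path space agree on $\{\sigma>1\}$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
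Gr\"onwall's inequality gives $|X_1-\Phi(x)|\leq C(u)\sqrt{2\kappa}\sup_{t\leq1}|W_t|$. With~\eqref{eq:BM}, this proves the first claim. Apply it to $u^*$ and use~\eqref{eq:dual}. For continuous compactly supported $f\geq0$, we get $\sol^{u,\kappa}f\to f\circ\Phi^{-1}$ pointwise. Both sides have the same integral, so Scheff\'e's lemma gives convergence in $L^1$. The general case follows by linearity and density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut-sharp}]
Let $\ell:=\kappa^{1/(1+\alpha)}$ be small, and let $u_\ell$ be the spatial mollification of $u$ at scale $\ell$. The time-one map of $u_\ell$ is continuous and fixes $(0,\pm2)$. So some trajectory $\xi$ of $u_\ell$ starts on $\{0\}\times[-2,2]$ and ends on $\{x_2=0\}$.

Let $\P$ be the law of $X$ started at $\xi_0$. Let $\mathbb Q$ be the law of $\xi+Y$, where $dY=-\ell^{\alpha-1}Y\,dt+\sqrt{2\kappa}\,dW$ and $Y_0=0$. Then $\E|Y_t|^2\leq2\kappa\ell^{1-\alpha}=2\ell^2$. So the event $\mathcal A$ that the path ends in $\{|x_2|\leq\frac1{10}\}$ has $\mathbb Q(\mathcal A)\geq\frac12$. By Girsanov's theorem, the relative entropy of $\mathbb Q$ with respect to $\P$ is
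\[\mathrm{Ent}=\frac1{4\kappa}\int_0^1\E\big|u_\ell(t,\xi_t)-\ell^{\alpha-1}Y_t-u(t,\xi_t+Y_t)\big|^2\,dt\leq\frac{C\ell^{2\alpha}}{\kappa}=C\kappa^{-\frac{1-\alpha}{1+\alpha}}.\]
The entropy inequality $\mathbb Q(\mathcal A)\log\big(1/\P(\mathcal A)\big)\leq\mathrm{Ent}+\log2$ completes the proof.
\end{proof}

\section{Regularity of the vector fields}\label{app:regularity}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Let $g$ be the sum of the free steps. Let $\mathcal L_1s$ be the sum of the calls of $s$ and $s^*$, and define $\mathcal L_2w$ likewise. A call has ratio $\ell\in[p/4,p]$ and duration $\tau\in[p^z/16,p^z]$. So the calls take total time at most $p^{z-b}$.

Passing to a copy multiplies the spatial supremum norm by $\ell/\tau\leq Cp^{1-z}$, and the spatial H\"older seminorm by $\ell^{1-\alpha}/\tau\leq Cp^{1-\alpha-z}$. For a sum of functions with disjoint supports, in space or in time, a H\"older seminorm is at most twice the largest seminorm of a summand. Taking adjoints preserves all norms. The constants below are therefore independent of $p$ and of the program.

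In space (I), we have $\gamma<\frac{1-\alpha}{1+\alpha}$, so we can choose $0<b<z<1-\alpha$ with $\gamma(2-z)<b$. Passing to a copy multiplies the $C_t^{\frac\alpha{1-\alpha}}L^\infty_x$ norm by at most $C\ell\tau^{-1-\frac\alpha{1-\alpha}}$. Thus
\[\|\mathcal L_i\|\leq C\big(p^{1-\alpha-z}+p^{1-\frac z{1-\alpha}}\big).\]

In space (II), summing over at most $p^{-b}$ calls gives
\[\|\mathcal L_i\|\leq C\big(p^{\frac{z-b}q+1-\alpha-z}+p^{\frac{z-b}2+1-z}\big).\]
Take $z=2-\sigma$ and $b\in(\gamma\sigma,\sigma)$, with $\sigma>0$ small. The second exponent equals $(\sigma-b)/2>0$. As $\sigma\to0$, the first exponent tends to $\frac2q-1-\alpha>0$.

In both cases $z>b$ and all of the exponents are positive. The lemma follows for small $p$.
\end{proof}

\end{document}
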